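\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\smallskip}

\title{Steady Navier--Stokes Flows along No-Slip Boundaries:\\ An Unconditional Inviscid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

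\begin{document}
\maketitle

\begin{abstract}
We prove the inviscid limit for every steady two-dimensional Navier--Stokes flow past a flat plate in a finite tunnel driven by a fixed total head. The surface of the plate may be at rest or slide downstream. The data do not depend on the viscosity $\eps$, and nothing is assumed about the solution. For an obstacle of arbitrary shape at rest, we show that every steady flow dissipates energy at a rate of at most $C\eps^{1/3}|\log\eps|^{4/3}$. Both results come from a new estimate which confines the vorticity of the through-flow to a set of streamlines of vanishing flux.
\end{abstract}

\section{Introduction}

Let $\Omega=(0,L)\times(0,1)$ be a tunnel with inlet $\Gamma_0=\{x=0\}$ and outlet $\Gamma_L=\{x=L\}$. Let $K\subset\bar\Omega$ be a compact obstacle with connected components $K_1,\dots,K_N$. A steady flow $\bu=(u,v)$ past $K$ solves
\begin{align}\label{NS}
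\bu\cdot\nabla\bu+\nabla P=\eps\Delta\bu,\quad \nabla\cdot\bu=0\quad\text{in }\Omega\setminus K,\qquad \bu=(u_b,0)\quad\text{on }K.
\end{align}

Prandtl's theory predicts that, as $\eps\to0$, viscosity acts only in thin layers, the dissipation tends to zero, and a flat plate parallel to the stream leaves that stream undisturbed. The rigorous theory confirms this picture by constructing \emph{one} solution near a prescribed boundary layer expansion. Solutions of \eqref{NS} are not known to be unique for small $\eps$, so this leaves open whether a steady flow \emph{must} behave as predicted. Other solutions could contain separated regions, fast eddies or fine-scale oscillations. In this article we prove vanishing dissipation, and for a flat plate the inviscid limit, for all solutions.

\subsection*{Boundary Conditions}

Write $\omega=u_y-v_x$ for the vorticity and $B=P+\frac12|\bu|^2$ for the total head. Away from $K$ we impose
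\begin{align}\label{BC}
\begin{aligned}
&v=0,\quad B=\kappa &&\text{on }\Gamma_0,\\
&\omega=0,\quad B=\kappa u &&\text{on }\Gamma_L,\\
&v=0,\quad \omega=0 &&\text{on the sides }y=0,1.
\end{aligned}
\end{align}
The fluid is thus supplied horizontally by a reservoir of head $\kappa>0$, as in \cite{HRT,KPR2}, and leaves through a linear resistance. Units are chosen so that $\bu=(1,0)$ is a solution when $K$ is empty. Backflow is allowed at both ends. We treat two configurations.
\begin{itemize}
\item[(A)] \emph{Flat plates.} Here $K_j=[x_j,x_j']\times\{y_j\}$, where $0\le x_j<x_j'<L$ and the heights $y_j\in[0,1]$ are distinct. The surface speed $u_b\ge0$ is arbitrary, and $\kappa>\frac12\max\{1,u_b\}$.
\item[(B)] \emph{Obstacles at rest.} Here $K$ and $\kappa>0$ are arbitrary, and $u_b=0$. No regularity of $K$ is required. Bluff bodies, nozzles and steps are included.
\end{itemize}

We use the stream function, so that $\bu=\nabla^\perp\psi=(\psi_y,-\psi_x)$ and $\omega=\Delta\psi$. Let $\X$ be the space of $\zeta\in H^1(\Omega)$ which vanish on $y=0$, are constant on $y=1$, satisfy $\zeta_x=0$ on $\Gamma_0$, and have finite norm
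\begin{align*}
\|\zeta\|_\X^2:=\|\Delta\zeta\|_{L^2(\Omega)}^2+\|\zeta_y\|_{L^2(\Gamma_L)}^2.
\end{align*}
Let $\X_K$ be the closure in $\X$ of the functions that are locally constant near $K$. This encodes the no-slip condition in the usual way.

\begin{definition}
A \emph{solution} of \eqref{NS}--\eqref{BC} is a function $\psi\in u_by+\X_K$ such that
\begin{align}\label{weak}
\A(\zeta):=\int_\Omega\omega\,(\eps\Delta\zeta+\bu\cdot\nabla\zeta)+\kappa\int_{\Gamma_L}(u-1)\zeta_y=0\qquad\text{for all }\zeta\in\X_K.
\end{align}
\end{definition}

This is the momentum equation tested with $\nabla^\perp\zeta$. Solutions exist for every $\eps>0$, by Proposition \ref{prop.exist}.

\subsection*{Main Theorems}

The flux, the dissipation and the drag of a solution are
\begin{align*}
Q:=\psi|_{y=1},\qquad \D:=\eps\int_\Omega\omega^2,\qquad
\F:=\int_{\Gamma_0}\Big(\kappa+\frac{u^2}{2}\Big)-\int_{\Gamma_L}\Big(\kappa u+\frac{u^2-v^2}{2}\Big).
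\end{align*}
By \eqref{BC}, both integrands in $\F$ equal $P+u^2$. Hence $\F$ is the horizontal momentum lost in the tunnel, which is the horizontal force on $K$. We set
\begin{align*}
\mu:=\eps^{1/3}|\log\eps|^{4/3}.
\end{align*}

\begin{theorem}[Inviscid Limit]\label{th.limit}
Assume (A). Let $E$ be a compact subset of $\Omega\setminus\bigcup_j\{y=y_j\}$, and let $k\ge0$. There is $\theta>0$ such that, for all small $\eps$, every solution satisfies
\begin{align}\label{conv}
\|\bu-(1,0)\|_{C^k(E)}\lesssim\eps^\theta.
\end{align}
Moreover $|\F|\lesssim\mu^{2/3}$ if $u_b=0$, and $|\F|\lesssim\mu$ if $u_b>0$.
\end{theorem}

\begin{theorem}[Vanishing Dissipation]\label{th.diss}
Assume (A) or (B), and fix an integer $m\ge1$. For all small $\eps$, every solution satisfies
\begin{align}\label{diss}
\D\lesssim\eps^{1/3}|\log\eps|^{4/3}.
\end{align}
Moreover, all of the flux $Q$ except $O(\mu)$ is carried by at most $N+1$ disjoint tubes, each bounded by two streamlines from $\Gamma_0$ to $\Gamma_L$, on which
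\begin{align}\label{potential}
|\omega|+|B-\kappa|\le\eps^m.
\end{align}
The constants depend only on $L,\kappa,u_b,N,m$, and not on the shape of $K$.
\end{theorem}

Thus, past any obstacle at rest, the through-flow in these tubes is a potential Euler flow to all orders in $\eps$. In general it is not a shear flow, and it may be separated from $K$.

\begin{corollary}\label{cor.kato}
Assume (B), with $K$ the closure of a smooth open set compactly contained in $\Omega$. For $L'<L$ and $g\in C^2(\p K)$, every solution satisfies
\begin{align*}
\eps\int_{\{x<L'\}}|\nabla\bu|^2\lesssim\mu,\qquad \Big|\int_{\p K}\eps\,\omega\,g\Big|\lesssim\mu^{2/3}\|g\|_{C^2}.
\end{align*}
In particular Kato's condition \cite{Kato} always holds, and the skin friction vanishes in the limit.
\end{corollary}

\begin{remark}
The proof gives $\D\lesssim\sqrt\eps\,|\log\eps|\,(1+\|\omega\|_{L^1})^{1/2}$. This is Prandtl's rate, up to the logarithm, for any family with bounded total vorticity. We expect, but do not prove, that the exponent $\frac13$ is optimal among bounds uniform in $K$. Poiseuille's law predicts it for a channel of width $\eps^{1/3}$ folded so as to fill the tunnel.
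\end{remark}

\begin{remark}
We do not identify the Prandtl profile inside the layer, and \eqref{conv} excludes the lines that contain the plates and their wakes. In case (B) we neither identify the limit of the tubes nor bound $Q$ from below. The proof also uses the particular end conditions \eqref{BC}. Some condition at the ends is necessary, since Kovasznay's exact solutions \cite{Kov} of wavelength $\sqrt\eps$ are bounded and have dissipation of order one.
\end{remark}

We now compare these theorems with earlier work. Steady Prandtl expansions over a moving plate were justified by Guo and Nguyen \cite{GN} for shear Euler flows. Iyer \cite{Iyer}, whose article is our starting point, treated Euler flows close to shear. Walls at rest were treated in \cite{GI,GM,GZ,IM}. More recent results cover closed streamlines \cite{FGLT,JT}, axisymmetric flows \cite{GLMZ} and strong suction \cite{MW}. These works describe the layer far more precisely than we do. However, each of them concerns a solution in a small neighborhood of a prescribed expansion, and inflow data along a plate are prepared to fit that expansion. Configuration (A) includes the leading and trailing edges, and its data contain no boundary layer.

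Less is known about arbitrary solutions. Fife \cite{Fife} compared steady flows with Prandtl's approximation under a priori hypotheses on the flow. Gui, Xie and Xu \cite{GXX} classified steady inviscid limits, assuming strong local convergence. The unconditional bounds on the drag of a flat plate \cite{KG,VY} apply also to unsteady flows, but they are of order one. Anomalous dissipation has been excluded for classes of unsteady planar flows on the torus \cite{DP,ELL} and away from the boundary \cite{BLL}. To our knowledge, Theorems \ref{th.limit} and \ref{th.diss} are the first results giving an inviscid limit, or vanishing dissipation, for all steady Navier--Stokes flows past a no-slip obstacle.

Several of our tools are classical. Gilbarg and Weinberger \cite{GW} and Amick \cite{Amick} combined the maximum principles for $\omega$ and $B$ with the topology of planar level sets; see also \cite{KPR,SSSZ}. Weights that are constant along streamlines go back to the Prandtl--Batchelor argument \cite{Batchelor} and appear in \cite{GXX,JT}. The corrector in Section \ref{sec.drag} is Kato's \cite{Kato}.

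\subsection*{Overview of Proof}

Take $u_b=0$ for this discussion. The energy identity reads
\begin{align}\label{over.1}
\D=\int_{\Gamma_L}(\kappa-B)\,u\ud y .
\end{align}
It gives only $\D\lesssim1$, and no uniform bound on the velocity in the interior. However, an outgoing streamline can lose at most the head $\kappa$. It therefore suffices to show that most streamlines lose almost nothing. We measure the width of the boundary layer by its flux, because its position and shape are unknown.

The operator $\LL:=\eps\Delta-\bu\cdot\nabla$ satisfies $\LL\omega=0$ and $\LL B=\eps\omega^2\ge0$. A weight $\chi_0(\psi)$ built from the solution itself commutes with the convection. Its cost is the circulation along streamlines, which is controlled by
\begin{align}\label{lambda}
\lambda:=1+\|\omega\|_{L^1(\Omega)}\lesssim1+(\D/\eps)^{1/2}.
\end{align}
Our main estimate, Proposition \ref{prop.ridge}, concerns subsolutions of $\LL$ that vanish at the inlet. It shows that their maximum is halved across every band of streamlines of flux $C\sqrt{\eps\lambda}$. Indeed, a large value must be joined to the edge of the band by a ridge of large values. All the fluid in the band has to cross this ridge, and diffusion across streamlines is too weak to sustain it.

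This estimate applies to $B-\kappa$. It does not apply directly to $\omega$, whose inlet condition $\eps\omega_x=u\omega$ violates the maximum principle where there is backflow. But $\eps\omega_y=B_x$ on the inlet, so the upper bound for $B$ makes $\omega$ almost monotone there. This restores the missing sign. After $O(|\log\eps|)$ iterations we obtain \eqref{potential} outside a flux $O(\sqrt{\eps\lambda}\,|\log\eps|)$. Then \eqref{over.1} and \eqref{lambda} give
\begin{align*}
\D\lesssim|\log\eps|\,\big(\eps^{1/2}+(\eps\D)^{1/4}\big),
\end{align*}
which is \eqref{diss}.

For plates, small dissipation implies small drag. The momentum balance then forces $u\to1$ on the inlet, where also $v=0$. The potential flow in the tubes therefore has almost the Cauchy data of the uniform stream, and unique continuation excludes macroscopic eddies.

\subsection*{Notation}

We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $\eps$ and of the solution. The threshold for ``small $\eps$'' is also independent of the solution. Up to the end of the proof of Theorem \ref{th.diss}, constants depend on $K$ only through $N$. We put $f_\pm=\max\{\pm f,0\}$, and $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$.

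\section{Energy Estimate}

The properties of $\X$ used in this section are proved in Lemma \ref{lem.X}. Define
\begin{align*}
\Z&:=\kappa\int_{\Gamma_L}(1-u)u=\kappa(1-Q)-\kappa\|u-1\|_{\Gamma_L}^2,\\
\N&:=\Big(\kappa-\frac12\Big)\|u-1\|_{\Gamma_L}^2+\frac12\|v\|_{\Gamma_L}^2+\frac12\|u-1\|_{\Gamma_0}^2.
\end{align*}

\begin{proposition}\label{prop.energy}
Every solution satisfies
\begin{align}\label{en.1}
\D+\Big(\kappa-\frac{u_b}2\Big)\|u-1\|_{\Gamma_L}^2+\frac{u_b}2\Big(\|v\|_{\Gamma_L}^2+\|u-1\|_{\Gamma_0}^2\Big)=\kappa(1-u_b)(1-Q),
\end{align}
as well as
\begin{align}
&\D+u_b\N=(1-u_b)\Z,\qquad \F=-\A(y)=\Z+\N,\label{en.2}\\
&\D+|Q|+\|u\|_{\Gamma_L}\lesssim1,\qquad \|\psi\|_\X\lesssim1+(\D/\eps)^{1/2}\lesssim\eps^{-1/2}.\label{en.3}
\end{align}
\end{proposition}

\begin{proof}
We have $\bu\cdot\nabla\psi=0$ and $\int_{\Gamma_0}u=\int_{\Gamma_L}u=Q$. Together with \eqref{rellich}, this gives for any $\psi\in\X$
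\begin{align}\label{forms}
\begin{aligned}
\A(\psi)&=\D+\kappa\|u-1\|_{\Gamma_L}^2+\kappa(Q-1),\\
\A(y)&=\frac12\Big(\|u-1\|_{\Gamma_L}^2-\|v\|_{\Gamma_L}^2-\|u-1\|_{\Gamma_0}^2\Big)+\kappa(Q-1)=-\F.
\end{aligned}
\end{align}
For a solution, $\A(\psi-u_by)=0$, which is \eqref{en.1}. The identities \eqref{en.2} are rearrangements of \eqref{en.1} and \eqref{forms}. Finally $\kappa>u_b/2$ and $|1-Q|\le\|u-1\|_{\Gamma_L}$, so \eqref{en.1} implies \eqref{en.3}.
\end{proof}

The next lemma bounds the average circulation along the streamlines of any band.

\begin{lemma}\label{lem.circ}
If $0<a<a'<Q$, then
\begin{align}\label{circ}
\int_{\{a<\psi<a'\}}|\nabla\psi|^2\lesssim(a'-a)\,\lambda.
\end{align}
\end{lemma}

\begin{proof}
Let $\ell=a'-a$ and $w=\min\{(\psi-a)_+,\ell\}-\ell y$. Then $w$ vanishes on both sides of the tunnel, and $|w|\le\ell$. By \eqref{green},
\begin{align*}
\int_{\{a<\psi<a'\}}|\nabla\psi|^2-\ell LQ=\int_\Omega\nabla\psi\cdot\nabla w\le\ell\,\big(\|\omega\|_{L^1}+\|v\|_{L^1(\Gamma_L)}\big).
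\end{align*}
We conclude by \eqref{L1} and \eqref{en.3}.
\end{proof}

\section{Stream Tubes}

Let $O:=\bar\Omega\setminus(K\cup\{y=0\}\cup\{y=1\})$. By Lemma \ref{lem.reg}, $\psi$ is smooth on $O$, and there
\begin{align}\label{vort}
\LL\omega=0,\qquad v=0,\ \ \eps\omega_x=u\omega\ \text{ on }\Gamma_0,\qquad \omega=0,\ \ \kappa u_y=-\eps\omega_x\ \text{ on }\Gamma_L.
\end{align}
Also $\psi$ is continuous on $\bar\Omega$ and constant on each $K_j$. In this section and the next two we suppose that $Q>0$.

Call a level $c\in(0,Q)\setminus\psi(K)$ \emph{regular} if it is a regular value of $\psi|_O$ and of its restrictions to the two ends. By Sard's theorem, almost every level is regular. For a regular $c$, the set $\{\psi=c\}$ is a compact subset of $O$. It consists of finitely many disjoint smooth loops and arcs, and the arcs end transversally on $\Gamma_0\cup\Gamma_L$.

\begin{lemma}
For each regular $c$, some arc of $\{\psi=c\}$ joins $\Gamma_0$ to $\Gamma_L$. Let $\Sigma_c$ be the lowest such arc. If $c<c'$ are regular, then $\Sigma_c$ lies below $\Sigma_{c'}$.
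\end{lemma}

\begin{proof}
The function $\psi(0,\cdot)-c$ has an odd number of zeros. Arcs that return to $\Gamma_0$ account for an even number of them, so some arc reaches $\Gamma_L$. The same count applies to the part of $\Gamma_0$ below $\Sigma_{c'}$, on which $\psi$ goes from $0$ to $c'>c$. Arcs of level $c$ starting there cannot cross $\Sigma_{c'}$, so one of them reaches $\Gamma_L$ below $\Sigma_{c'}$.
\end{proof}

For regular $a<b$, let $S(a,b)$ be the closed region between $\Sigma_a$ and $\Sigma_b$. It is a piecewise smooth Jordan quadrilateral. Its other two sides are intervals $I_0(a,b)\subset\Gamma_0$ and $I_L(a,b)\subset\Gamma_L$. The tube $S(a,b)$ may contain eddies and reversed flow, and $\psi$ may leave $[a,b]$ inside it.

Each $K_j$ is connected, so it lies either above or below $\Sigma_c$. Define
\begin{align*}
c_j:=\inf\{c\text{ regular}: K_j\text{ lies below }\Sigma_c\},
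\end{align*}
with $c_j=Q$ if the set is empty. We call an interval \emph{free} if it is contained in $(0,Q)\setminus\{c_1,\dots,c_N\}$. If $a<b$ are regular and $[a,b]$ is free, then $S(a,b)\subset O$.

\begin{lemma}\label{lem.B}
Let $a<b$ be regular, with $[a,b]$ free. There is a unique smooth function $B$ on $S(a,b)$, the total head, such that
\begin{align}\label{B.1}
\nabla B=\omega\nabla\psi+\eps\nabla^\perp\omega,\qquad B=\kappa\ \text{ on }I_0.
\end{align}
It satisfies
\begin{align}\label{B.2}
\LL B=\eps\omega^2,\qquad B_x=\eps\omega_y\ \text{ on }I_0,\qquad B_x=0,\ \ B=\kappa u\ \text{ on }I_L.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{vort}, the field in \eqref{B.1} is curl free and its second component vanishes on $I_0$. Since the tube is simply connected, $B$ exists. We have $\Delta B=\omega^2+\nabla\omega\cdot\nabla\psi$ and $\bu\cdot\nabla B=\eps\nabla\omega\cdot\nabla\psi$, which gives the equation. The values of $B_x$ follow from \eqref{vort}, and so does the fact that $B-\kappa u$ is constant on $I_L$.

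To find this constant, take a smooth function $g$ equal to $0$ near $a$ and to $1$ near $b$. Let $\zeta=g(\psi)$ in the tube, $\zeta=0$ below it and $\zeta=1$ above it. Then $\zeta\in\X_K$. Integrating by parts and using \eqref{weak},
\begin{align*}
\int_{I_L}B\zeta_y-\kappa=\int_{S(a,b)}\nabla B\cdot\nabla^\perp\zeta=-\int_\Omega\omega\,(\eps\Delta\zeta+\bu\cdot\nabla\zeta)=\int_{I_L}\kappa u\zeta_y-\kappa.
\end{align*}
Since $\int_{I_L}\zeta_y=1$, the constant is zero.
\end{proof}

\begin{lemma}\label{lem.dist}
Let $a<a'<b'<b$ be regular, with $a'-a\ge\sqrt\eps$ and $b-b'\ge\sqrt\eps$. There is $r$, a fixed multiple of $\eps^2$, such that every point of $\bar\Omega$ within distance $r$ of $S(a',b')$ lies in $S(a,b)$. Consequently, for $f\in C^1(S(a,b))$,
\begin{align}\label{osc}
\operatorname*{osc}_{S(a',b')}f\lesssim\eps^{-2}\max_{S(a,b)}|\nabla f|.
\end{align}
\end{lemma}

\begin{proof}
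A segment from $S(a',b')$ to $\bar\Omega\setminus S(a,b)$ meets both $\Sigma_{a'}$ and $\Sigma_a$, or both $\Sigma_{b'}$ and $\Sigma_b$. So $\psi$ oscillates by at least $\sqrt\eps$ along it. Since $\|\psi\|_{C^{1/2}}\lesssim\|\nabla\psi\|_{L^4}\lesssim\eps^{-1/2}$, its length is $\gtrsim\eps^2$.

The connected set $S(a',b')$ is covered by $O(r^{-2})$ discs of radius $r/2$ centered in it. Any two of its points are therefore joined, within $S(a,b)$, by a polygonal path of length $O(r^{-1})$. This gives \eqref{osc}.
\end{proof}

\section{Weighted Estimates}

Throughout this section $a<a'<b'<b$ are regular, $[a,b]$ is free, and
\begin{align*}
a'-a\ge h,\qquad b-b'\ge h
\end{align*}
for some $h>0$. Put $\ell=a'-a$. Let $\chi_0$ be the piecewise linear function which vanishes outside $(a,a')$ and equals $1$ on the middle third of this interval. On $S(a,a')$ we use the weight $\chi=\chi_0(\psi)$. It vanishes on $\Sigma_a\cup\Sigma_{a'}$, and by Lemma \ref{lem.circ},
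\begin{align}\label{chi}
\bu\cdot\nabla\chi=0,\qquad \int_{I_0(a,a')}\chi^2u\ud y=\int_a^{a'}\chi_0^2\ge\frac\ell3,\qquad \int_{S(a,a')}|\nabla\chi|^2\lesssim\frac\lambda\ell.
\end{align}
The middle identity holds whatever the sign of $u=\psi_y$. The same construction applies to $S(b',b)$.

\begin{proposition}\label{prop.ridge}
Let $f$ be smooth on $S(a,b)$, with $\LL f\ge0$. Suppose that $f\le0$ on $I_0(a,b)$, and that $f_x\le0\le u$ at every point of $I_L(a,b)$ where $f>0$. Then
\begin{align}\label{ridge}
\max_{S(a',b')}f_+\lesssim\frac{\sqrt{\eps\lambda}}{h}\,\max_{S(a,b)}f_+.
\end{align}
\end{proposition}

\begin{proof}
We may assume that $\max_{S(a,b)}f=1$. Let $z\in S(a',b')$ be a point with $f(z)=2t>0$.

\step{Step 1: The Ridge}

Let $W$ be the component of $\{f>t\}$ in $S(a,b)$ that contains $z$. We claim that $W$ meets $\Sigma_a\cup\Sigma_b$. If not, the Lipschitz function $g=(f-t)\mathbf 1_W$ vanishes on $\Sigma_a\cup\Sigma_b\cup I_0$, and
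\begin{align*}
0\le\int g\,\LL f=-\eps\int|\nabla g|^2+\int_{I_L}\Big(\eps gf_x-\frac12ug^2\Big)\le-\eps\int|\nabla g|^2.
\end{align*}
Then $g=0$, which contradicts $g(z)=t$.

We suppose that $W$ meets $\Sigma_a$. The other case is identical, with $S(b',b)$ in place of $S(a,a')$. A path in $W$ from $z$ to $\Sigma_a$ contains a subpath $\gamma\subset S(a,a')$ joining $\Sigma_{a'}$ to $\Sigma_a$. From now on all integrals are over $S(a,a')$ or its sides.

\step{Step 2: Upper Bound for the Diffusion}

Multiply $\LL f\ge0$ by $\chi^2f_+$. The only boundary terms are on $I_L$, and they have a favorable sign, as in Step 1. Hence
\begin{align*}
\int\chi^2|\nabla f_+|^2\le2\int\chi f_+|\nabla\chi||\nabla f_+|.
\end{align*}
Since $f_+\le1$, we obtain from \eqref{chi}
\begin{align}\label{cacc}
\int\chi^2|\nabla f_+|^2\le4\int|\nabla\chi|^2\lesssim\frac\lambda\ell.
\end{align}

\step{Step 3: Lower Bound for the Diffusion}

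Let $V$ be the component of $\{f<t\}$ in $S(a,a')$ that contains $I_0(a,a')$. Every path in this quadrilateral from $I_0$ to $I_L$ meets $\gamma$, where $f>t$. Therefore $V$ does not meet $I_L$. Set
\begin{align*}
\varphi(s)=\big(\min\{s,t-s\}\big)_+,\qquad \Phi(s)=\int_s^\infty\varphi.
\end{align*}
On the relative boundary of $V$ we have $f=t$, so $\varphi(f)\mathbf 1_V$ and $\Phi(f)\mathbf 1_V$ are Lipschitz. Both vanish on $I_L$. On $I_0$ the first vanishes and the second equals $t^2/4$.

Multiply $\LL f\ge0$ by $\eta=\chi^2\varphi(f)\mathbf 1_V\ge0$, which vanishes on the whole boundary. By \eqref{chi}, the convective term is
\begin{align*}
\int\eta\,\bu\cdot\nabla f=-\int\nabla\cdot\big(\chi^2\Phi(f)\mathbf 1_V\,\bu\big)=\frac{t^2}4\int_{I_0}\chi^2u\ud y\ge\frac{t^2\ell}{12}.
\end{align*}
Since $|\varphi|,|\varphi'|\le1$ and $\varphi$ vanishes for $s\le0$, it follows that
\begin{align*}
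\frac{t^2\ell}{12}\le-\eps\int\nabla\eta\cdot\nabla f\le\eps\int\chi^2|\nabla f_+|^2+2\eps\int\chi|\nabla\chi||\nabla f_+|\lesssim\frac{\eps\lambda}\ell,
\end{align*}
where we used \eqref{cacc}. As $\ell\ge h$, this proves \eqref{ridge}.
\end{proof}

To apply this to the vorticity, we must first control it on the inlet.

\begin{proposition}\label{prop.inlet}
Suppose that $\omega_y\le\sigma$ on $I_0(a,b)$, where $\sigma\ge0$. Let $M=\max_{S(a,b)}|\omega|$. Then
\begin{align}\label{inlet}
\max_{I_0(a',b')}|\omega|\lesssim\frac{\sqrt{\eps\lambda}}h\,M+\sqrt{M\sigma}+\sigma.
\end{align}
\end{proposition}

\begin{proof}
Multiply $\LL\omega=0$ by $\chi^2\omega_+$ and integrate over $S(a,a')$. Using $\omega=0$ on $\Gamma_L$ and $\eps\omega_x=u\omega$ on $\Gamma_0$, we get
\begin{align}\label{inlet.1}
\frac12\int_{I_0(a,a')}\chi^2u\,\omega_+^2=-\eps\int\chi^2|\nabla\omega_+|^2-2\eps\int\chi\omega_+\nabla\chi\cdot\nabla\omega_+\le\eps\int\omega_+^2|\nabla\chi|^2\lesssim\frac{\eps\lambda M^2}\ell.
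\end{align}
Write $I_0(a',b')=\{0\}\times[y',y'']$. Let $T(s)=\int_{-\infty}^s\chi_0^2$, so that $0\le T\le\ell$, $T(a)=0$ and $T(a')\ge\ell/3$. Since $\chi^2u=\p_y[T(\psi)]$, an integration by parts gives
\begin{align*}
\int_{I_0(a,a')}\chi^2u\,\omega_+^2=T(a')\,\omega_+(0,y')^2-2\int_{I_0(a,a')}T(\psi)\,\omega_+\omega_y\ge\frac\ell3\,\omega_+(0,y')^2-2\ell M\sigma.
\end{align*}
Hence $\omega_+(0,y')^2\lesssim\eps\lambda M^2/h^2+M\sigma$.

Now repeat the argument on $S(b',b)$, with $\omega_-$ in place of $\omega_+$ and with $T(s)=-\int_s^\infty\chi_0^2\le0$. Estimate \eqref{inlet.1} is unchanged, and
\begin{align*}
\int_{I_0(b',b)}\chi^2u\,\omega_-^2=|T(b')|\,\omega_-(0,y'')^2-2\int_{I_0(b',b)}|T(\psi)|\,\omega_-\omega_y.
\end{align*}
So $\omega_-(0,y'')$ obeys the same bound. Finally, for $y'\le y\le y''$,
\begin{align*}
\omega(0,y'')-\sigma\le\omega(0,y)\le\omega(0,y')+\sigma,
\end{align*}
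and \eqref{inlet} follows.
\end{proof}

\section{Uniform Estimates}

We now iterate the two weighted estimates.

\begin{proposition}\label{prop.core}
For each integer $m\ge1$ there is $C_m$ such that the following holds for small $\eps$. Put
\begin{align}\label{H}
H:=C_m\sqrt{\eps\lambda}\,|\log\eps|.
\end{align}
If $a<b$ are regular and $[a-H,b+H]$ is free, then
\begin{align}\label{core}
|B-\kappa|+\sum_{j\le m}|\nabla^j\omega|\le\eps^m\qquad\text{on }S(a,b).
\end{align}
\end{proposition}

\begin{proof}
Let $h=C\sqrt{\eps\lambda}$, with $C\ge1$ so large that the coefficients of the maxima in \eqref{ridge} and \eqref{inlet}, implicit constants included, are at most $\frac18$. Choose regular levels
\begin{align*}
a_0<a_1<\dots<a_n=a,\qquad b=b_n<\dots<b_1<b_0,
\end{align*}
with consecutive gaps in $[h,2h]$, and put $S_k=S(a_k,b_k)$. These tubes are nested and decreasing. The argument will require only $n\lesssim_m|\log\eps|$. We fix $C_m$ so that $2nh\le H$, and then $[a_0,b_0]$ is free.

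\step{Step 1: Polynomial Bounds}

By Lemma \ref{lem.dist}, $S_1$ is at distance $\gtrsim\eps^2$ from $K$ and from the sides of the tunnel. Lemma \ref{lem.reg} then bounds each derivative of $\psi$, and hence of $\nabla B$, by a power of $1/\eps$ on $S_1$. Estimate \eqref{osc} bounds $B$ itself on $S_2$. So there is $p\ge1$, depending only on $m$, such that
\begin{align}\label{poly}
|\nabla^j\psi|+|\nabla^jB|\lesssim\eps^{-p}\qquad\text{on }S_2,\quad 0\le j\le m+3.
\end{align}
Let $q\ge3$ be a further exponent, to be chosen in terms of $m$ and $p$.

\step{Step 2: Upper Bound for the Head}

By Lemma \ref{lem.B}, Proposition \ref{prop.ridge} applies to $f=B-\kappa$. Indeed $f=\kappa(u-1)$ on the outlet, so $f>0$ implies $u>0$ there. Thus $\max_{S_{k+1}}f_+\le\frac18\max_{S_k}f_+$. By \eqref{poly}, there is $k_1\lesssim_{p,q}|\log\eps|$ with
\begin{align}\label{B.upper}
B\le\kappa+\eps^{2q}\qquad\text{on }S_{k_1}.
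\end{align}

\step{Step 3: Monotonicity on the Inlet}

Let $(0,y)\in S_{k_1+1}$. By Lemma \ref{lem.dist}, the segment from $(0,y)$ to $(\eps^q,y)$ lies in $S_{k_1}$. Since $B(0,y)=\kappa$, Taylor's formula with \eqref{poly} and \eqref{B.upper} gives
\begin{align*}
\eps\omega_y(0,y)=B_x(0,y)\le\eps^q+C\eps^{q-p}.
\end{align*}
Hence $\omega_y\le\sigma:=\eps^{q-p-2}$ on the inlet of $S_{k_1+1}$.

\step{Step 4: The Vorticity}

Let $k>k_1$ and $M_k=\max_{S_k}|\omega|$. Let $M'$ be the maximum of $|\omega|$ on the inlet of $S_{k+1}$. Proposition \ref{prop.inlet} and Young's inequality give $M'\le\frac14M_k+C\sigma$. The functions $\pm\omega-M'$ solve $\LL f=0$ and are nonpositive on both ends of $S_{k+1}$. Proposition \ref{prop.ridge} therefore gives
\begin{align*}
M_{k+2}\le M'+\tfrac18M_k\le\tfrac12M_k+C\sigma.
\end{align*}
By \eqref{poly}, there is $k_2\lesssim_{p,q}|\log\eps|$ with $M_{k_2}\lesssim\sigma$.

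\step{Step 5: Conclusion}

By Lemma \ref{lem.dist}, each point of $S_{k_2+1}$ is the center of a half-disc of radius $s=\eps^{2p+m+3}$ contained in $S_{k_2}$. Interpolation on this half-disc gives, for $j\le m$,
\begin{align*}
|\nabla^j\omega|\lesssim s^{-j}\sigma+s^{m+1-j}\eps^{-p}\lesssim\eps^{p+m+3}\qquad\text{on }S_{k_2+1},
\end{align*}
provided $q$ is large enough. By \eqref{B.1} and \eqref{poly}, $|\nabla B|\lesssim\eps^{m+3}$ on $S_{k_2+1}$. By \eqref{osc}, $|B-\kappa|\lesssim\eps^{m+1}$ on $S_{k_2+2}$. We take $n=k_2+2$.
\end{proof}

\section{Dissipation and Drag}\label{sec.drag}

\begin{proof}[Proof of Theorem \ref{th.diss}]
Let $H$ be given by \eqref{H}. We claim that
\begin{align}\label{ZQ}
\Z\le CH,\qquad Q-1\le CH.
\end{align}
If $Q\le0$ this is clear, because $\Z\le\kappa Q$. Otherwise, remove from $(0,Q)$ all points within distance $H$ of $0,Q,c_1,\dots,c_N$. At most $N+1$ open intervals remain. In each of them choose regular levels $a_i<b_i$ within $H$ of its endpoints. Proposition \ref{prop.core} applies to the disjoint tubes $S(a_i,b_i)$ and gives \eqref{potential}. If $J\subset\Gamma_L$ is the union of their outlets, then
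\begin{align}\label{lost}
0\le\int_{\Gamma_L\setminus J}u=Q-\sum_i(b_i-a_i)\lesssim H.
\end{align}
On $J$ we have $\kappa|u-1|=|B-\kappa|\le\eps\lesssim H$. On $\Gamma_L\setminus J$ we use $(1-u)u\le u$. Together with \eqref{lost}, these two facts prove \eqref{ZQ}.

If $u_b=0$, then $\D=\Z\lesssim H$. If $0<u_b\le1$, we are in case (A), so all terms of $\N$ have positive coefficients, and we use \eqref{en.2} with the first bound in \eqref{ZQ}. If $u_b>1$, we use \eqref{en.1} with the second bound. In all cases,
\begin{align}\label{DH}
\D+u_b\Big(\|u-1\|_{\Gamma_L}^2+\|v\|_{\Gamma_L}^2+\|u-1\|_{\Gamma_0}^2\Big)\lesssim H.
\end{align}
By \eqref{H} and \eqref{lambda},
\begin{align*}
H\lesssim|\log\eps|\,\big(\eps^{1/2}+(\eps\D)^{1/4}\big)\lesssim|\log\eps|\,\big(\eps^{1/2}+(\eps H)^{1/4}\big).
\end{align*}
Hence $H\lesssim\mu$. The theorem now follows from \eqref{DH} and \eqref{lost}.
\end{proof}

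From here on, constants may depend on $K$.

\begin{proposition}\label{prop.drag}
Assume (A). Then $|\F|+\N\lesssim\mu$ if $u_b>0$, and $|\F|+\N\lesssim\mu^{2/3}$ if $u_b=0$.
\end{proposition}

\begin{proof}
Let $u_b>0$. Then $\N\lesssim\mu$ by \eqref{DH}. If $u_b\ne1$, the first identity in \eqref{en.2} gives $|\Z|\lesssim\mu$. If $u_b=1$, then \eqref{en.1} gives $u=1$ on $\Gamma_L$, so $\Z=0$. In both cases $|\F|=|\Z+\N|\lesssim\mu$.

Let $u_b=0$. Then $\F=\D+\N$ is a sum of nonnegative terms, so it suffices to bound $\F$. For small $\delta>0$, let $\eta_j$ be a cutoff equal to $1$ near $K_j$ and supported within $2\delta$ of it. We choose it independent of $x$ near $\Gamma_0$, with $|\nabla^k\eta_j|\lesssim\delta^{-k}$. Put
\begin{align*}
\xi=\sum_j(y-y_j)\,\eta_j.
\end{align*}
Then $y-\xi\in\X_K$, and $\xi$ vanishes near $\Gamma_L$. Hence
\begin{align*}
\F=-\A(y)=-\A(\xi)=-\int_\Omega\omega\,(\eps\Delta\xi+\bu\cdot\nabla\xi).
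\end{align*}
The support $U_\delta$ of $\xi$ has area $O(\delta)$, and $|\nabla\xi|+\delta|\Delta\xi|\lesssim1$. The velocity vanishes on $K$, so Poincar\'e's inequality on squares of size $\delta$ and Lemma \ref{lem.X} give $\|\bu\|_{L^2(U_\delta)}\lesssim\delta\|\psi\|_\X$. By \eqref{en.3} and \eqref{diss}, $\|\psi\|_\X^2\lesssim\mu/\eps$. Therefore
\begin{align}\label{kato}
\Big|\int\omega\,(\eps\Delta\xi+\bu\cdot\nabla\xi)\Big|\lesssim\eps\delta^{-1/2}\|\psi\|_\X+\delta\|\psi\|_\X^2\lesssim\Big(\frac{\eps\mu}\delta\Big)^{1/2}+\frac{\delta\mu}\eps.
\end{align}
The choice $\delta=\eps\mu^{-1/3}$ gives $\F\lesssim\mu^{2/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.kato}]
The first bound follows from $\|\psi\|_\X^2\lesssim\mu/\eps$ and Lemma \ref{lem.X}. For the second, the solution is smooth up to $\p K$ by classical Stokes regularity. Let $\rho$ be the distance to $K$, and extend $g$ to be constant along normals. Put $\xi=g\,\rho\,\eta(\rho/\delta)$, where $\eta$ is a cutoff equal to $1$ near $0$. Since $\LL\omega=0$, Green's formula gives
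\begin{align*}
\int_{\Omega\setminus K}\omega\,(\eps\Delta\xi+\bu\cdot\nabla\xi)=-\int_{\p K}\eps\,\omega\,g.
\end{align*}
The left side is estimated exactly as in \eqref{kato}, with the factor $\|g\|_{C^2}$.
\end{proof}

\section{Inviscid Limit}

In this section we assume (A). Proposition \ref{prop.drag} and the condition $\kappa>\frac12$ give
\begin{align}\label{cauchy}
\|u-1\|_{\Gamma_0}+\|v\|_{\Gamma_L}+\max_{0\le y\le1}|\psi(0,y)-y|\lesssim\delta:=\eps^{1/10}.
\end{align}
In particular $Q\to1$. We have no control on the shape of the tubes, so we carry out the unique continuation in the plane of the complex potential.

\begin{lemma}\label{lem.uc}
Fix $\alpha<\beta$ and $d>0$ with $[\alpha-3d,\beta+3d]\subset(0,1)$. Fix also $k\ge0$ and a compact set $E\subset(0,L)\times(\alpha,\beta)$. There is $\theta>0$ such that the following holds for small $\eps$. If $[\alpha-3d,\beta+3d]$ contains none of the levels $c_j$, then
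\begin{align*}
E\cap K=\emptyset,\qquad \|\psi-y\|_{C^{k+1}(E)}\lesssim\eps^\theta.
\end{align*}
\end{lemma}

\begin{proof}
Choose regular levels $a\in(\alpha-2d,\alpha-d)$ and $b\in(\beta+d,\beta+2d)$. Since $H\to0$, estimate \eqref{core} holds on $S=S(a,b)$ with $m=k+1$.

\step{Step 1: The Complex Potential}

Identify $(x,y)$ with $x+iy$. For some $\tau>0$ there is a conformal map $G$ from the rectangle $(0,\tau)\times(a,b)$ onto the interior of the quadrilateral $S$; see \cite{Ahlfors}. It extends to a homeomorphism of the closures which sends the bottom, top, left and right sides to $\Sigma_a,\Sigma_b,I_0,I_L$.

The function $\Psi=\operatorname{Im}G^{-1}\in H^1(S)$ is harmonic. It agrees with $\psi$ on $\Sigma_a\cup\Sigma_b$, and $\Psi_x=0$ on $I_0\cup I_L$. Hence $e=\psi-\Psi$ satisfies
\begin{align*}
\int_S|\nabla e|^2=-\int_S\omega e-\int_{I_L}ve.
\end{align*}
Extended by zero, $e$ belongs to $H^1(\Omega)$ and vanishes on the sides of the tunnel. The Poincar\'e and trace inequalities of the fixed domain $\Omega$, with \eqref{core} and \eqref{cauchy}, give
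\begin{align}\label{e}
\|e\|_{H^1(\Omega)}+\|e\|_{\Gamma_0}\lesssim\delta.
\end{align}

\step{Step 2: The Inlet}

By \eqref{cauchy}, the endpoints of $I_0$ are within $O(\delta)$ of the heights $a$ and $b$. The function $\Psi(0,\cdot)$ increases from $a$ to $b$, and $\|\Psi-y\|_{I_0}\lesssim\delta$ by \eqref{cauchy} and \eqref{e}. Suppose that $|\Psi-y|=s$ at some point of $I_0$, with $s$ larger than a large multiple of $\delta$. By monotonicity, $|\Psi-y|\ge s/2$ on a subinterval of $I_0$ of length $s/2$. Thus $s^3\lesssim\delta^2$. It follows that
\begin{align}\label{G.inlet}
|G(it)-it|\lesssim\delta^{2/3}\qquad\text{for }a<t<b.
\end{align}

\step{Step 3: Unique Continuation}

The sides $I_0$ and $I_L$ are vertical segments. By repeated Schwarz reflection, $G$ extends holomorphically to the strip $\mathbb R\times(a,b)$. The extension satisfies $0\le\operatorname{Im}G\le1$ and
\begin{align}\label{G.real}
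nL\le\operatorname{Re}G(w)\le(n+1)L\quad\text{if}\quad n\tau\le\operatorname{Re}w\le(n+1)\tau,\qquad n\in\mathbb Z.
\end{align}
The imaginary part of $G$ is bounded, and its real part vanishes on the imaginary axis. So $G$ is bounded, uniformly in $\eps$, on the fixed rectangle
\begin{align*}
R=(-1,L+1)\times\big(\alpha-\tfrac d2,\beta+\tfrac d2\big).
\end{align*}
Apply the two-constants theorem to $G(w)-w$ in $R$ slit along $i[\alpha,\beta]$. By \eqref{G.inlet}, there is $\theta\in(0,\frac1{10}]$ such that $|G(w)-w|\lesssim\eps^\theta$ on $[0,L]\times[\alpha,\beta]$.

Let $E'\subset(0,L)\times(\alpha,\beta)$ be a compact neighborhood of $E$. By Rouch\'e's theorem, each $z\in E'$ equals $G(w)$ for some $w$ with $|w-z|\lesssim\eps^\theta$. Since $0<\operatorname{Re}z<L$, property \eqref{G.real} forces $0<\operatorname{Re}w<\tau$. Hence $z\in S$ and $\Psi(z)=\operatorname{Im}w$.

Thus $E'\subset S$ is disjoint from $K$, and $|\Psi-y|\lesssim\eps^\theta$ on $E'$. By \eqref{e}, $\|\psi-y\|_{L^2(E')}\lesssim\eps^\theta$. Finally $\Delta(\psi-y)=\omega$ is $O(\eps)$ in $C^{k+1}(E')$, and interior elliptic estimates complete the proof.
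\end{proof}

\begin{proof}[Proof of Theorem \ref{th.limit}]
The bounds on the drag are in Proposition \ref{prop.drag}. To prove \eqref{conv}, we locate the levels $c_j$. A plate on the side $y=0$ has $c_j=0$, and a plate on the side $y=1$ has $c_j=Q$.

For each remaining plate, consider the interval $[y_j-4d,y_j+4d]$. We fix $d$ so small that these intervals are disjoint and lie in $(0,1)$. For small $\eps$ they lie in $(0,Q)$, and each of them contains one of the levels $c_i$. Otherwise Lemma \ref{lem.uc}, applied with $(\alpha,\beta)=(y_j-d,y_j+d)$ and with $E$ the midpoint of $K_j$, would give a contradiction. By counting, every $c_i$ is equal to $0$ or $Q$, or lies within $4d$ of a height $y_j$.

Now let $E$ be as in the theorem, and take $d$ small compared with its distance from the lines $y=0$, $y=1$ and $y=y_j$. Then $E$ is a union of at most $N+1$ compact sets, to each of which Lemma \ref{lem.uc} applies. This proves \eqref{conv}.
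\end{proof}

\appendix

\section{Existence of Solutions}

\begin{lemma}\label{lem.X}
The space $\X$ is a separable Hilbert space, compactly embedded in $H^1(\Omega)$. For $\zeta\in\X$ and $L'<L$,
\begin{align}\label{emb}
\|\nabla\zeta\|_{L^4(\Omega)}+\|\nabla\zeta\|_{\Gamma_0\cup\Gamma_L}\lesssim\|\zeta\|_\X,\qquad \|\zeta\|_{H^2(\{x<L'\})}\lesssim_{L'}\|\zeta\|_\X.
\end{align}
Moreover, if $w\in H^1(\Omega)$ vanishes on $y=0,1$, then
\begin{align}
\int_\Omega\nabla\zeta\cdot\nabla w&=-\int_\Omega w\,\Delta\zeta+\int_{\Gamma_L}\zeta_xw,\label{green}\\
-\int_\Omega\zeta_x\Delta\zeta&=\frac12\int_{\Gamma_L}(\zeta_y^2-\zeta_x^2)-\frac12\int_{\Gamma_0}\zeta_y^2,\label{rellich}\\
\|\zeta_x\|_{L^1(\Gamma_L)}&\lesssim\|\Delta\zeta\|_{L^1(\Omega)}+\|\zeta_y\|_{\Gamma_L}.\label{L1}
\end{align}
\end{lemma}

\begin{proof}
A function $\zeta\in\X$ is determined by $\Delta\zeta\in L^2$ and by $g=\zeta(L,\cdot)\in H^1(0,1)$, and these data are arbitrary apart from $g(0)=0$. Write $g-g(1)y=\sum_k g_k\sin k\pi y$. Then
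\begin{align*}
\zeta=g(1)y+\zeta_1+\zeta_2,\qquad \zeta_2=\sum_{k\ge1}g_k\,\frac{\cosh k\pi x}{\cosh k\pi L}\,\sin k\pi y,
\end{align*}
where $\Delta\zeta_1=\Delta\zeta$, and $\zeta_1$ vanishes on $\Gamma_L$ and on the sides.

Expanding $\zeta_1$ in the eigenfunctions $\cos\big((j+\frac12)\pi x/L\big)\sin k\pi y$ gives $\|\zeta_1\|_{H^2}\lesssim\|\Delta\zeta\|_{L^2}$. We also have $\|\zeta_2\|_{H^s}^2\lesssim\sum k^{2s-1}g_k^2$ for $s=1,2$, and hence for $s=\frac32$. Since $\sum k^2g_k^2\lesssim\|g'\|_{L^2}^2$, we obtain $\X\subset H^{3/2}(\Omega)\subset W^{1,4}(\Omega)$. The other bounds in \eqref{emb} are read off from the series.

Finite sums are smooth and dense in $\X$, so \eqref{green} and \eqref{rellich} follow by integration by parts. For \eqref{L1} it remains to treat $\zeta_1$. Let $\phi\in C_c^\infty(0,1)$ with $|\phi|\le1$, and let $w\in\X$ be harmonic with $w=\phi$ on $\Gamma_L$. Then $|w|\le1$ by the maximum principle. Two applications of \eqref{green} give $\int_{\Gamma_L}\phi\,\p_x\zeta_1=\int_\Omega w\,\Delta\zeta\le\|\Delta\zeta\|_{L^1}$.
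\end{proof}

\begin{proposition}\label{prop.exist}
In both cases (A) and (B), a solution exists for every $\eps>0$.
\end{proposition}

\begin{proof}
Since $\kappa>u_b/2$, the identities \eqref{forms} give
\begin{align*}
\A(\psi-u_by)\ge c_\eps\|\psi-u_by\|_\X^2-C\qquad\text{for all }\psi\in u_by+\X_K,
\end{align*}
with $c_\eps>0$. Brouwer's theorem therefore provides Galerkin approximations $\psi_n$, bounded in $\X$. Along a subsequence, $\psi_n\rightharpoonup\psi$ in $\X$ and $\bu_n\to\bu$ in $L^2$. Hence $\int\omega_n\bu_n\cdot\mathbf g\to\int\omega\bu\cdot\mathbf g$ for every bounded field $\mathbf g$. Since $\omega_n\bu_n$ is bounded in $L^{4/3}$, the same holds for $\mathbf g=\nabla\zeta\in L^4$. The other terms of \eqref{weak} are affine in $\psi$, so $\psi$ is a solution.
\end{proof}

\section{Regularity of Solutions}

\begin{lemma}\label{lem.reg}
Every solution is smooth on $O$ and satisfies \eqref{vort}. For each $k$ there is an absolute exponent $n_k$ such that, for $\eps\le1$ and $z\in O$,
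\begin{align*}
|\nabla^k\psi(z)|\lesssim_k\big(\eps\,d(z)\big)^{-n_k},\qquad d(z):=\operatorname{dist}(z,\bar\Omega\setminus O).
\end{align*}
\end{lemma}

\begin{proof}
We work in shrinking discs about $z$ of radius comparable to $d(z)$, each meeting at most one end of the tunnel. A smooth $\zeta$ supported in such a disc, with $\zeta_x=0$ on $\Gamma_0$, belongs to $\X_K$. If $\zeta$ also vanishes on $\Gamma_L$, the boundary term in \eqref{weak} is absent.

Extend $\omega$ evenly across $\Gamma_0$, or oddly across $\Gamma_L$, and extend $\bu$ by mirror symmetry. Then $\eps\Delta\omega=\nabla\cdot(\omega\bu)$ in distributions on the full disc. We start from $\|\omega\|_{L^2}+\|\bu\|_{L^4}\lesssim\eps^{-1/2}$. The local Calder\'on--Zygmund estimates give in turn
\begin{align*}
\omega\in W^{1,4/3}\subset L^4,\qquad \omega\in H^1\subset L^{12},\qquad \omega\in W^{1,3}.
\end{align*}
In particular $\omega=0$ on $\Gamma_L$.

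Suppose first that the disc does not meet $\Gamma_L$. The equation $\Delta\psi=\omega$, with $\psi_x=0$ on $\Gamma_0$, gives $\psi\in W^{3,3}$. By \eqref{weak}, $\omega$ is a weak solution of $\eps\Delta\omega=\bu\cdot\nabla\omega$ with $\eps\omega_x=u\omega$ on $\Gamma_0$. Alternating the estimates for these two Neumann problems gives smoothness.

Suppose next that the disc meets $\Gamma_L$. Since $\bu\cdot\nabla\omega\in L^{12/7}$, the Dirichlet problem for $\omega$ gives $\omega\in W^{2,12/7}\subset W^{1,12}$, and then $\omega\in W^{2,3}$. Integrating by parts in \eqref{weak}, now with arbitrary values of $\zeta$ on $\Gamma_L$, yields $\kappa\psi_{yy}=-\eps\omega_x$ there. So if $\omega\in W^{k,3}$ with $k\ge2$, the trace of $\psi$ lies in $W^{k+2/3,3}$. The two Dirichlet problems then give $\psi\in W^{k+1,3}$ and $\omega\in W^{k+1,3}$. Smoothness follows by induction.

Each step is a linear estimate for the Laplacian, applied after a cutoff. Its right side is a power of $1/\eps$ and of $1/d(z)$, multiplied by at most two norms that have already been bounded. A bound on $\nabla^k\psi$ requires a number of steps depending only on $k$, which proves the stated estimate.
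\end{proof}

\end{document}
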